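\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,bbm}
\usepackage[hmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\ConvF}{\mathrm{Conv}(\RR^n,\RR)}
\newcommand{\ConvO}{\mathrm{Conv}_{(0)}(\RR^n)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbbm{1}^\infty_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
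\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[Equivariant Endomorphisms and Valuations without Continuity]{Equivariant Endomorphisms and Valuations on Convex Functions without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge3$, all additive, $\SL(n)$-equivariant endomorphisms of the space of convex functions on $\RR^n$ that are finite near the origin, and of the space of finite convex functions, are determined without any regularity assumption. Moreover, all $\SL(n)$-equivariant, dually epi-translation-invariant valuations on finite convex functions with values in the same space are determined up to an affine term, again without regularity. As a consequence, continuity is removed from Schneider's and, up to translations, from Ludwig's characterization of the difference body. All three results fail in the plane.
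\end{abstract}

\maketitle

\section{Introduction}

Among the operators on the space $\Kn$ of convex bodies in $\RR^n$, the difference body $\D K=K+(-K)$ is singled out by its compatibility with linear maps and with Minkowski addition. A map $\Phi:\Kn\to\Kn$ is \emph{Minkowski additive} if $\Phi(K+L)=\Phi K+\Phi L$, and a \emph{Minkowski valuation} if it has the weaker property that $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. It is \emph{$G$-equivariant} for a group $G\subseteq\GL(n)$ if $\Phi(AK)=A\Phi K$ for all $A\in G$. The following theorem is due to Schneider for additive, $\GL(n)$-equivariant maps and to Ludwig in general.

\begin{theorem}[Schneider~\cite{Schneider1974}, Ludwig~\cite{Ludwig2005}]\label{thm:bodies}
Let $n\ge2$. Every continuous, translation-invariant, $\SL(n)$-equivariant Minkowski valuation on $\Kn$ equals $c\D$ for some $c\ge0$.
\end{theorem}

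This result has been extended in many directions, see, e.g., \cite{Haberl2012,Li2021}. On polytopes, continuity can often be dispensed with, but it is the means by which one passes to general bodies. Little is known about discontinuous valuations on all of $\Kn$. Even the inclusion--exclusion principle is not known for them; see \cite{ITV2025}, where continuity is replaced by boundedness in a characterization of volume.

\medskip

Hofst\"atter and Knoerr obtained analogues of Theorem~\ref{thm:bodies} for convex functions. Let $\ConvF$ be the space of finite convex functions, and $\ConvO$ the space of lower semi-continuous convex functions $\RR^n\to(-\infty,\infty]$ that are finite near $0$. Both carry the topology of epi-convergence. A map $\Psi$ on one of these spaces is \emph{additive} if $\Psi(f+h)=\Psi(f)+\Psi(h)$, and \emph{$G$-equivariant} if $\Psi(f\circ A)=\Psi(f)\circ A$ for $A\in G$. We call a non-negative Borel measure $\nu$ on $\RR^\times=\RR\setminus\{0\}$ \emph{admissible} if it has bounded support and $\int|s|^{-1}d\nu(s)<\infty$.

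\begin{theorem}[{Hofst\"atter--Knoerr \cite[Thm.~A]{HK2023}}]\label{thm:HK1}
The continuous, additive and $\GL(n)$-equivariant maps $\Psi:\ConvO\to\ConvO$ are exactly the maps
\[
\Psi(f)[x]=cf(0)+\int_{\RR^\times}\frac{f(sx)-f(0)}{|s|^2}\,d\nu(s)
\]
with $c\in\RR$ and $\nu$ admissible.
\end{theorem}

Write $\vee$ and $\wedge$ for the pointwise maximum and minimum. A map $\Psi$ on $\ConvF$ is a \emph{valuation} if $\Psi(f\vee h)+\Psi(f\wedge h)=\Psi(f)+\Psi(h)$ whenever $f\wedge h$ is convex. It is \emph{dually epi-translation-invariant} if $\Psi(f+\ell)=\Psi(f)$ for all affine $\ell$.

\begin{theorem}[{Hofst\"atter--Knoerr \cite[Thm.~A]{HK2024}}]\label{thm:HK2}
Let $n\ge2$. The continuous, dually epi-translation-invariant, $\SL(n)$-equivariant valuations $\Psi:\ConvF\to\ConvF$ are exactly the maps
\[
\Psi(f)[x]=c+\int_{\RR^\times}\frac{f(sx)-f(0)}{|s|^2}\,d\nu(s)
\]
with $c\in\RR$, $\nu$ admissible and $\int s^{-1}d\nu(s)=0$.
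\end{theorem}

Both theorems are proved by means of Goodey--Weil distributions, whose construction relies on continuity. Li's related characterizations of the Legendre and the identity transform \cite{Li2023} assume continuity as well.

\medskip

In this article we solve these classification problems for $n\ge3$ with no continuity, measurability or boundedness assumption. For $\alpha,\beta\ge0$ and admissible $\nu$, put
\[
\Psi_{\alpha,\beta,\nu}(f)[x]=\alpha f'(0;x)+\beta f'(0;-x)+\int_{\RR^\times}\frac{f(sx)-f(0)}{|s|^2}\,d\nu(s),
\]
where $f'(0;x)$ is the one-sided directional derivative. For $K\subseteq\RR^n$ and $J\subseteq\RR$ let $K_J=\{x: Jx\subseteq K\}$, and let $\ind{K}$ be $0$ on $K$ and $\infty$ elsewhere. Our first result removes continuity from Theorem~\ref{thm:HK1} and weakens $\GL(n)$ to $\SL(n)$.

\begin{MainTheorem}\label{mthm:additive}
Let $n\ge3$. A map $\Psi:\ConvO\to\ConvO$ is additive and $\SL(n)$-equivariant if and only if there are an additive function $\zeta:\RR\to\RR$, numbers $\alpha,\beta\ge0$, an admissible measure $\nu$ and a compact interval $J\supseteq\{0\}\cup\supp\nu$ such that
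\begin{equation}\label{eq:main}
\Psi(f)=\zeta(f(0))+\Psi_{\alpha,\beta,\nu}(f)+\ind{(\overline{\dom f})_J}
\end{equation}
for every $f\in\ConvO$. These data are unique, and $\Psi$ is continuous if and only if $\zeta$ is linear, $\alpha=\beta=0$ and $J=\conv(\{0\}\cup\supp\nu)$.

The additive, $\SL(n)$-equivariant endomorphisms of $\ConvF$ are exactly the maps \eqref{eq:main} without the last term.
\end{MainTheorem}

Theorem~\ref{mthm:additive} is deduced from a statement about valuations. Consider the condition
\begin{equation}\label{eq:affine}
\Psi(f+\ell)-\Psi(f)\text{ is affine for all }f\in\ConvF\text{ and all affine }\ell.
\end{equation}
Additive endomorphisms of $\ConvF$ are valuations satisfying \eqref{eq:affine}, and so are the maps in Theorem~\ref{thm:HK2}. The next theorem therefore covers both settings.

\begin{MainTheorem}\label{mthm:valuation}
Let $n\ge3$. A map $\Psi:\ConvF\to\ConvF$ is an $\SL(n)$-equivariant valuation satisfying \eqref{eq:affine} if and only if
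\[
\Psi=\Psi_{\alpha,\beta,\nu}+\lambda,
\]
where $\alpha,\beta\ge0$, $\nu$ is admissible, and $\lambda$ is an $\SL(n)$-equivariant valuation whose values are affine functions. The triple $(\alpha,\beta,\nu)$ is unique. If $\Psi$ is dually epi-translation-invariant, then $\alpha-\beta+\int s^{-1}d\nu(s)=0$.
\end{MainTheorem}

Neither condition \eqref{eq:affine} nor the term $\lambda$ can be omitted (Example~\ref{ex:affine}). We determine $\lambda$ in the additive case, but we do not classify the affine-valued valuations in general. For convex bodies we obtain the following.

\begin{MainCorollary}\label{mcor:bodies}
Let $n\ge3$ and let $\Phi:\Kn\to\Kn$ be $\SL(n)$-equivariant.
\begin{enumerate}
\item If $\Phi$ is Minkowski additive, then there are $\alpha,\beta\ge0$ with $\Phi K=\alpha K+\beta(-K)$ for all $K\in\Kn$.
\item If $\Phi$ is a translation-invariant Minkowski valuation, then there is $c\ge0$ such that $\Phi K$ is a translate of $c\D K$ for all $K\in\Kn$.
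\end{enumerate}
\end{MainCorollary}

The range of dimensions is optimal: Theorems~\ref{mthm:additive} and~\ref{mthm:valuation} and Corollary~\ref{mcor:bodies} fail for $n=2$, even for additive, $\GL(2)$-equivariant maps (Example~\ref{ex:plane}).

\medskip

As in \cite{HK2023,HK2024}, the aim of the proof is to show that $\Psi(f)[x]$ essentially depends only on the restriction of $f$ to $\RR x$. The method is different. A local modification of a convex function can be reproduced many times inside a single convex function, and the effects on a valuation add up. Since the values of $\Psi$ are convex, a gliding hump argument with rotated copies shows that $\Psi$ is automatically bounded, modulo affine functions, on functions with small Lipschitz constant. Sheared copies then show that modifications away from a line have no effect on that line, again modulo affine functions. This is where $n\ge3$ enters. In the additive case, the affine term is removed by writing functions in the form $b-Tb$ with the help of a geometric series, a device familiar from the study of invariant linear forms (cf.~\cite{Rosenblatt1985}).

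\medskip

Section~\ref{sec:background} collects facts on convex functions. Section~\ref{sec:local} contains the cutting and copying constructions, the boundedness result and the examples. Theorem~\ref{mthm:valuation} is proved in Section~\ref{sec:valuation}, and Theorem~\ref{mthm:additive} and Corollary~\ref{mcor:bodies} in Section~\ref{sec:additive}.

\section{Background on Convex Functions}\label{sec:background}

We refer to \cite{Rockafellar1970,RW1998,Schneider2014} for standard facts. Except in Example~\ref{ex:plane}, we assume $n\ge3$. We abbreviate $\cC=\ConvF$ and set
\[
\cL=\{f\in\cC: f\text{ is Lipschitz}\},\qquad \cL_0=\{f\in\cL: f\ge0=f(0)\}.
\]
The corresponding class on the real line is $\cL_0(\RR)$. We write $\phi\equiv\psi$ if $\phi-\psi$ is affine, $t_+=\max\{t,0\}$ and $f_x(s)=f(sx)$. The closed ball of radius $R$ about $0$ is $B_R$, and $h_K$ is the support function of $K$. Points are often written as $x=(s,y)$ with $s=x_1$ and $y=(x_2,\dots,x_n)$, and we put
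\[
E=\{x: x_n=0\},\qquad W=\{x:|x_2|<x_n\}.
\]
Note that the wedge $W$ is a union of lines parallel to $e_1$.

Suppose that the subgradients of a convex function $f$ at the points of a non-empty set $P\subseteq\interior\dom f$ are bounded, as is the case for compact $P$. The supremum of the supporting affine functions at these points is then a function $\tilde f\in\cL$ with $\tilde f\le f$ and $\tilde f=f$ on $P$. We call it the \emph{Lipschitz extension} of $f$ from $P$.

For $f\in\cC$, the limits $p_\pm=\lim_{s\to\pm\infty}f(s,y)/s\in[-\infty,\infty]$ do not depend on $y$ \cite[Thm.~8.5]{Rockafellar1970}. We call $[p_-,p_+]$ the \emph{slope range} of $f$. The \emph{truncations} $f^{\le p}(x)$, $f^{\ge p}(x)$ and $f^{=p}(x)$ are the infima of
\[
f(x+re_1)-pr
\]
over $r\le0$, over $r\ge0$ and over $r\in\RR$, respectively.

\begin{lemma}\label{lem:trunc}
Let $f\in\cC$.
\begin{enumerate}
\item If $p_-<p<p_+$, then $f^{\le p},f^{\ge p},f^{=p}\in\cC$ have slope ranges $[p_-,p]$, $[p,p_+]$, $\{p\}$, and
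$f^{\le p}\vee f^{\ge p}=f$, $f^{\le p}\wedge f^{\ge p}=f^{=p}$. If $p\le p_-$, then $f^{\ge p}=f$.
\item Each truncation acts on every line parallel to $e_1$ separately, and is order preserving and idempotent there. As $p\to\infty$, $f^{\ge p}$ decreases to $-\infty$ locally uniformly.
\item Every inequality $f(\cdot+v)\le f+c$, where $v\in\RR^n$ and $c\in\RR$, is inherited by the truncations. In particular, so are monotonicity and Lipschitz bounds in any given direction.
\end{enumerate}
\end{lemma}
\begin{proof}
Convexity holds because $f(x+re_1)-pr$ is jointly convex in $(x,r)$. If $p_-<p<p_+$, then $s\mapsto f(s,y)-ps$ has a minimum point $s_0$. The pair $(f^{\le p},f^{\ge p})$ equals $(f,f^{=p})$ for $s\le s_0$ and $(f^{=p},f)$ for $s\ge s_0$. The remaining claims follow from the definition and from $f^{\ge p}\le f(\cdot+e_1)-p$.
\end{proof}

Let $X=[-\infty,0^-]\sqcup[0^+,+\infty]$ be the compactification of $\RR^\times$ by four end points. If $g:\RR\to\RR$ is convex and Lipschitz, then $\hat g(s)=(g(s)-g(0))/|s|$ is bounded and monotone on both half-lines, so it extends continuously to $X$. For a finite non-negative Borel measure $\mu$ on $X$, put
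\[
\Psi_\mu(f)[x]=\int_X\widehat{f_x}\,d\mu,\qquad f\in\cL.
\]
If $\pm\infty\notin\supp\mu$, then $\mu=\alpha\delta_{0^+}+\beta\delta_{0^-}+|s|^{-1}\nu$ with $\nu$ admissible, and $\Psi_\mu=\Psi_{\alpha,\beta,\nu}$. In this case $\Psi_\mu$ is an additive, $\GL(n)$-equivariant endomorphism of $\cC$.

Finally, we need the following facts on differences of convex functions (\emph{d.c.\ functions}).

\begin{theorem}[Hartman~\cite{Hartman1959}]\label{thm:hartman}
A function on $\RR^n$ that is d.c.\ in a neighborhood of every point belongs to $\cC-\cC$. The space $\cC-\cC$ contains $C^2(\RR^n)$ and is closed under products.
\end{theorem}

\section{Valuations and Local Modifications}\label{sec:local}

By a \emph{pair} we mean $(f,h)$ with $f,h\in\cC$ and $f\le h$. Its \emph{carrier} is the open set $\{f<h\}$. For a valuation $\Psi$ on $\cC$ with values in an abelian group, we write
\[
\Delta(f,h)=\Delta_\Psi(f,h)=\Psi(h)-\Psi(f).
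\]

\subsection{General Constructions}
The lemmas of this subsection hold for every such valuation.

\begin{lemma}\label{lem:glue}
If $w\in\cC$ satisfies $w\le f$ on the carrier of a pair $(f,h)$, then $\Delta(f\vee w,h\vee w)=\Delta(f,h)$.
\end{lemma}
\begin{proof}
The functions $h$ and $f\vee w$ have maximum $h\vee w$ and minimum $f$.
\end{proof}

For a linear function $\ell$, let $\ell^\pm=(\pm\ell)_+$ and $\ell^0=|\ell|$. Given a family $\Lambda=(\ell_1,\dots,\ell_r)$ of linear functions and $\sigma\in\{+,-,0\}^r$, put
\[
\kappa_\sigma=\max_i\ell_i^{\sigma_i},\qquad \eps_\sigma=(-1)^{\#\{i:\sigma_i=0\}}.
\]

\begin{lemma}\label{lem:cut}
Let $(f,h)$ be a pair and $f_\sigma=f+\kappa_\sigma$. Then
\[
\Psi(h)=\sum_\sigma\eps_\sigma\Psi(h\vee f_\sigma),\qquad
\Delta(f,h)=\sum_\sigma\eps_\sigma\Delta(f_\sigma,h\vee f_\sigma).
\]
If $f$ is non-decreasing in $s$ and the $\ell_i$ depend only on $y$, the same holds with $f_\sigma(s,y)=f(s+\kappa_\sigma(y),y)$.
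\end{lemma}
\begin{proof}
Let $w_i^\pm=f+\ell_i^\pm$, or $w_i^\pm(s,y)=f(s+\ell_i^\pm(y),y)$ in the second case. These functions are convex and $w_i^+\wedge w_i^-=f$. Hence every $u\in\cC$ with $u\ge f$ satisfies
\[
\Psi(u)=\Psi(u\vee w_i^+)+\Psi(u\vee w_i^-)-\Psi(u\vee w_i^+\vee w_i^-).
\]
Applying this for $i=1,\dots,r$ in turn gives the first formula. Subtracting the case $h=f$ gives the second.
\end{proof}

For a unit vector $u$ and $0<\theta\le1$, let $\Gamma(u,\theta)=\{x:|x-|x|u|\le\theta|x|\}$. This is a \emph{pointed cone}, that is, a closed convex cone containing no line.

\begin{lemma}\label{lem:fine}
Let $0<\theta\le1$. On every Euclidean space there is a family $\Lambda$ such that each set $\{x:\kappa_\sigma(x)<|x|\}$ lies in some cone $\Gamma(u,\theta)$.
\end{lemma}
\begin{proof}
For unit vectors $u,v$ with $|u-v|\ge\theta$ there is a linear $\ell$ with $\ell(u)>1$ and $\ell(v)<-1$. By compactness, a finite family $\Lambda$ serves all such $(u,v)$. Then $\kappa_\sigma(u)>1$ or $\kappa_\sigma(v)>1$ for every $\sigma$. So the unit vectors with $\kappa_\sigma<1$ form a set of diameter at most $\theta$.
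\end{proof}

We fix such a family on $e_1^\perp$ for $\theta=1/2$ and denote its functions by $\kappa^*_\sigma(y)$. Since $n\ge3$,
\begin{equation}\label{eq:wedges}
\text{each set }\{(s,y):\kappa^*_\sigma(y)<|y|\}\text{ is carried into $W$ by a rotation fixing }e_1.
\end{equation}

Next we construct sheared copies of a pair. Let $U=\RR e_2$ or $U=E$, and let $\pi$ be the orthogonal projection onto $U$. For $k\in U\cap\ZZ^n$ put
\[
A_kx=x-4x_nk,\qquad q_k(x)=4\langle k,x\rangle-8|k|^2x_n,\qquad W_k=\{x:|\pi x-4x_nk|<x_n\}.
\]
The shear $A_k\in\SL(n)$ fixes $E$ pointwise, and the sets $W_k=A_k^{-1}W_0$ are pairwise disjoint. If $U=\RR e_2$, then $W_0=W$. For $x\in W_k$ write $\pi x=(4k+z)x_n$ with $|z|<1$. For $j\ne k$ we obtain
\begin{equation}\label{eq:q}
q_k(x)-q_j(x)=4x_n\bigl(2|k-j|^2+\langle k-j,z\rangle\bigr)\ge4x_n|k-j|=|A_kx-A_jx|.
\end{equation}

\begin{lemma}\label{lem:copy}
Let $(f,h)$ be a pair with carrier in $W_0$, let $f$ be $L$-Lipschitz in the directions of $U$, and let $I\subset U\cap\ZZ^n$ be finite and non-empty. Put
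\[
f_k=f\circ A_k+Lq_k,\quad h_k=h\circ A_k+Lq_k,\quad F=\max_{k\in I}f_k,\quad H=\max_{k\in I}h_k.
\]
Then $H-F=\sum_{k\in I}(h-f)\circ A_k$ and $\Delta(F,H)=\sum_{k\in I}\Delta(f_k,h_k)$.
\end{lemma}
\begin{proof}
The carrier of $(f_k,h_k)$ lies in $W_k$, and by \eqref{eq:q} we have $h_j=f_j\le f_k$ on $W_k$ for $j\neq k$. This gives the first formula. For the second, replace the $f_k$ by the $h_k$ one at a time and use Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Automatic Boundedness}
The following result is our substitute for continuity.

\begin{proposition}\label{prop:bounded}
Let $V:\cC\to[0,\infty)$ be an $\SO(n)$-invariant and dually epi-translation-invariant valuation. Then $V$ is bounded on the $\eps$-Lipschitz functions for some $\eps>0$.
\end{proposition}
\begin{proof}
Call a pair \emph{$\theta$-small} if both functions are $\theta$-Lipschitz and lie in $\cL_0$, and its carrier lies in some $\Gamma(u,\theta)$. We claim that $\Delta_V$ is bounded on the $\theta$-small pairs for some $\theta\in(0,1]$.

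Suppose not. Choose unit vectors $u_1,u_2,\dots$ with $\theta_j:=\frac16\inf_{i\ne j}|u_i-u_j|^2>0$ for all $j$. By rotation invariance, there are $\theta_j$-small pairs $(f_j,h_j)$ with carrier in $\Gamma(u_j,\theta_j)$ and $|\Delta_V(f_j,h_j)|>j$. For a unit vector $x\in\Gamma(u_j,\theta_j)$ and $i\ne j$,
\[
\langle u_j-u_i,x\rangle\ge\tfrac12|u_i-u_j|^2-2\theta_j\ge\theta_i\ge h_i(x).
\]
Hence $h_i+\langle u_i,\cdot\rangle\le f_j+\langle u_j,\cdot\rangle$ on the carrier of $(f_j,h_j)$. Let $w_j\in\{f_j,h_j\}$ be the function with the larger value of $V$, and let $w=\sup_j(w_j+\langle u_j,\cdot\rangle)\in\cL$. By Lemma~\ref{lem:glue}, exchanging $w_j$ for the other member of its pair lowers $V(w)$ by more than $j$. As $V\ge0$, we get $V(w)>j$ for all $j$, which is absurd.

Now take $\Lambda$ from Lemma~\ref{lem:fine} for this $\theta$, and choose $0<\eps\le\theta/2$ such that all $2\eps\kappa_\sigma$ are $\theta$-Lipschitz. If $h\in\cL_0$ is $2\eps$-Lipschitz, the pairs $(2\eps\kappa_\sigma,h\vee2\eps\kappa_\sigma)$ are $\theta$-small. Lemma~\ref{lem:cut} for the pair $(0,h)$ and the family $2\eps\Lambda$ thus bounds $V(h)$ independently of $h$. Every $\eps$-Lipschitz convex function differs from such an $h$ by an affine function.
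\end{proof}

\subsection{Examples}\label{sec:examples}
If $\varphi$ is a valuation on $\Kn$, then $f\mapsto\varphi(\partial f(0))$ is a valuation on $\cC$. Indeed, let $f\wedge h$ be convex. If $f(0)\ne h(0)$, then $f$ and $h$ are ordered near $0$ and there is nothing to show. Otherwise put $K=\partial f(0)$ and $L=\partial h(0)$. The directional derivatives of $f\vee h$ and $f\wedge h$ at $0$ are $h_K\vee h_L$ and $h_K\wedge h_L$, so the latter is convex. If there were a point $\xi\in\conv(K\cup L)\setminus(K\cup L)$, then $\{h_K<\langle\xi,\cdot\rangle\}$ and $\{h_L<\langle\xi,\cdot\rangle\}$ would be disjoint, non-empty open sets with convex union. Hence $K\cup L$ is convex, and the subdifferentials of $f\vee h$ and $f\wedge h$ at $0$ are $K\cup L$ and $K\cap L$.

In particular, to $\Phi:\Kn\to\Kn$ we may associate
\begin{equation}\label{eq:lift}
\Psi^\Phi(f)=h_{\Phi(\partial f(0))},\qquad f\in\ConvO.
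\end{equation}
Then $\Psi^\Phi(h_K)=h_{\Phi K}$. The map $\Psi^\Phi$ inherits additivity, $\SL(n)$- or $\GL(n)$-equivariance and the valuation property from $\Phi$. It is dually epi-translation-invariant if $\Phi$ is translation-invariant. For comparison,
\begin{equation}\label{eq:support}
\Psi_{\alpha,\beta,\nu}(h_K)=\Bigl(\alpha+\int_{s>0}\frac{d\nu(s)}{|s|}\Bigr)h_K+\Bigl(\beta+\int_{s<0}\frac{d\nu(s)}{|s|}\Bigr)h_{-K}.
\end{equation}

\begin{example}\label{ex:plane}
Let $n=2$ and let $F(K,u)$ be the face of $K$ with outer normal $u$. Define
\[
\Phi K=\sum_{u\in\mathbb{S}^1}\D F(K,u).
\]
Only countably many summands differ from $\{0\}$, and the series converges because $K$ has finite perimeter. Since $F(K+L,u)=F(K,u)+F(L,u)$ and $F(AK,u)=AF(K,A^Tu)$, the map $\Phi$ is additive, translation-invariant and $\GL(2)$-equivariant. It sends the disc to $\{0\}$ and a segment $S$ to $2\D S$. So $\Phi$ violates the conclusions of Corollary~\ref{mcor:bodies}, and by \eqref{eq:support} the map $\Psi^\Phi$ violates those of Theorems~\ref{mthm:additive} and~\ref{mthm:valuation}.
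\end{example}

\begin{example}\label{ex:affine}
The map $\lambda(f)[x]=\int_{\partial f(0)}(1+\langle\xi,x\rangle)\,d\xi$ is an affine-valued, $\SL(n)$-equivariant valuation. So is the map that assigns to $f$ the affine surface area of $\partial f(0)$, viewed as a constant function. The map $f\mapsto e^f$ is a continuous, $\GL(n)$-equivariant valuation that satisfies neither \eqref{eq:affine} nor the conclusion of Theorem~\ref{mthm:valuation}.
\end{example}

\section{Proof of Theorem~\ref{mthm:valuation}}\label{sec:valuation}

An additive map $\Psi:\cC\to\cC$ is a valuation, since $f\vee h+f\wedge h=f+h$. It satisfies \eqref{eq:affine}, since $\Psi(\ell)$ and $-\Psi(\ell)=\Psi(-\ell)$ are both convex \cite{HK2023}. Applied to $\Psi_{\alpha,\beta,\nu}$, this proves the ``if''-part.

For the rest of this section, let $\Psi:\cC\to\cC$ be an $\SL(n)$-equivariant valuation satisfying \eqref{eq:affine}. Subtracting the constant $\Psi(f)[0]$, we assume $\Psi(f)[0]=0$ for all $f$. Then $\Psi(0)=0$, as $\Psi(0)$ is continuous and $\SL(n)$-invariant.

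\subsection{Lipschitz Functions}
The mean value $V(f)$ of $\Psi(f)$ over $B_6$ satisfies the hypotheses of Proposition~\ref{prop:bounded}. Let $\ell$ be a linear function supporting $\Psi(f)$ at $0$. Then $\Psi(f)-\ell\ge0$ has the same mean value. By Jensen's inequality on balls of radius $2$, it is at most $3^nV(f)$ on $B_4$, and by convexity it is $3^nV(f)$-Lipschitz on $B_2$. Hence there are $\eps,C>0$ such that
\begin{equation}\label{eq:bound}
f\text{ is $\eps$-Lipschitz}\ \Longrightarrow\ \Psi(f)\text{ is $C$-Lipschitz on $B_2$, up to a linear function}.
\end{equation}

\begin{proposition}\label{prop:wedge}
Let $f,h\in\cL$ and $\delta=\Psi(h)-\Psi(f)$.
\begin{enumerate}
\item If $f=h$ on a line through $0$, then $\delta$ is linear on this line.
\item If $(f,h)$ is a pair with carrier in $W$, then $\delta(x+te_1)=\delta(x)+t\delta(e_1)$ for all $x\in E$ and $t\in\RR$.
\end{enumerate}
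\end{proposition}
\begin{proof}
Let first $(f,h)$ be as in (2). We claim that for all $\eta,R>0$ there are $c\in\RR$ and $\rho>0$ such that
\begin{equation}\label{eq:claim}
|\delta(x+te_1)-\delta(x)-ct|\le\eta|t|\quad\text{if }x,\,x+te_1\in E\cap\{|s|\le R,\ |y|\le\rho\}.
\end{equation}
Let $L>0$ be a Lipschitz constant of $f$ and $h$, and fix an integer $N\ge16LC/(\eps\eta)$. As $f=h$ on $\RR e_1$, both functions have the same slope range. Unless it is a point, divide it into $m$ equal parts and truncate successively at the points of division. By Lemma~\ref{lem:trunc},
\[
\delta\equiv\sum_i\pm\Delta(f^i,h^i)
\]
with at most $2m$ pairs $(f^i,h^i)$ whose carriers lie in $W$ and whose members are $L$-Lipschitz in $y$. Subtracting the same multiple of $s$ from $f^i$ and $h^i$, we may assume that both are $(2L/m)$-Lipschitz in $s$.

Put $a=\eps m/(4L)$, $\rho=a^{-1/(n-1)}$ and $Q(s,y)=(as,\rho y)$. Then $Q\in\SL(n)$ preserves $W$ and $E$. The functions $f^i\circ Q$ and $h^i\circ Q$ are $(\eps/2)$-Lipschitz in $s$ and $\rho L$-Lipschitz in $y$. Apply Lemma~\ref{lem:copy} to this pair, with the constant $\rho L$, $U=\RR e_2$ and $I=\{e_2,\dots,Ne_2\}$. Since $A_k$ and $q_k$ involve only $y$, the resulting functions $F,H$ are $(\eps/2)$-Lipschitz in $s$ and $c_N\rho L$-Lipschitz in $y$, where $c_N$ depends only on $N$. Choose $m$ so large that $a\ge R$ and $c_N\rho L\le\eps/2$. Then \eqref{eq:bound} applies to $F$ and $H$. On the other hand,
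\[
\Delta(F,H)\equiv\sum_{k\in I}\Delta(f^i,h^i)\circ Q\circ A_k,
\]
and on $E$ the right-hand side is $N\Delta(f^i,h^i)\circ Q$. So, up to a linear function, $\Delta(f^i,h^i)\circ Q$ is $(2C/N)$-Lipschitz on $E\cap B_2$. Thus, up to a linear function, $\Delta(f^i,h^i)$ is $2C/(Na)$-Lipschitz in $s$ on $E\cap\{|s|\le a,|y|\le\rho\}$. Summing over $i$ gives \eqref{eq:claim}, because $4mC/(Na)=16LC/(\eps N)\le\eta$.

By \eqref{eq:claim}, $\delta$ is linear on $\RR e_1$ for every pair as in (2). To prove (1), we may assume that the line is $\RR e_1$ and, comparing both functions with $f\vee h$, that $f\le h$. Then $h-f\le M|y|$ for some $M>0$. Apply Lemma~\ref{lem:cut} with $f_\sigma=f+M\kappa^*_\sigma$. The carrier of $(f_\sigma,h\vee f_\sigma)$ lies in $\{\kappa_\sigma^*(y)<|y|\}$, so by \eqref{eq:wedges} each term is linear on $\RR e_1$. This proves (1).

In the situation of (2) we have $f=h$ on $E$, so $\delta|_E$ is homogeneous of degree one by (1). Hence the inequality in \eqref{eq:claim} holds for all $x\in E$ and $t\in\RR$. Taking $x=0$ shows $|c-\delta(e_1)|\le\eta$, and letting $\eta\to0$ gives (2).
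\end{proof}

We now remove the linear ambiguity. A pair in $\cL$ is called \emph{pointed} if its carrier lies in a pointed cone.

\begin{lemma}\label{lem:pointed}
Let $(f,h)$ be a pair in $\cL$ with carrier in a pointed cone $\Gamma$. There is a unique function $\Delta^\circ(f,h)\equiv\Delta(f,h)$ that vanishes outside $\Gamma\cup(-\Gamma)$, and it does not depend on $\Gamma$. It vanishes on every line through $0$ on which $f=h$.
\end{lemma}
\begin{proof}
Let $\delta=\Delta(f,h)$, and let $\Omega$ be the non-empty open set of non-zero linear functions that are positive on $\Gamma\setminus\{0\}$. The carrier is open, so it does not contain $0$. Given $\ell\in\Omega$ and $0\ne v\in\ker\ell$, choose a basis $v_1,\dots,v_n$ with $v_1\in\RR v$, $v_1,\dots,v_{n-1}\in\ker\ell$ and $\ell(v_n)=1$. Take $v_2$ so long that $\Gamma\setminus\{0\}\subseteq W$ in these coordinates, and scale $v_1$ so that the determinant is $1$. Proposition~\ref{prop:wedge}(2) gives $\delta(x+v)=\delta(x)+\delta(v)$ for $x\in\ker\ell$. Hence $\delta$ is linear on $\ker\ell$.

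Fix independent $\ell_1,\ell_2\in\Omega$. After subtracting a linear function, $\delta$ vanishes on $\ker\ell_1\cup\ker\ell_2$. If $\ell\in\Omega$ is not in the span of $\ell_1,\ell_2$, then $\ker\ell$ is spanned by its intersections with $\ker\ell_1$ and $\ker\ell_2$, so $\delta=0$ on $\ker\ell$. As $n\ge3$, such $\ell$ are dense in $\Omega$, and by the continuity of $\delta$ the conclusion holds for all $\ell\in\Omega$. By separation, these kernels cover the complement of $\Gamma\cup(-\Gamma)$. This proves existence. Uniqueness holds because that complement is open and non-empty. Two choices $\Gamma,\Gamma'$ give the same function, namely the one given by $\Gamma\cap\Gamma'$. By uniqueness,
\begin{equation}\label{eq:principle}
\sum_i\pm\Delta(f^i,h^i)\equiv0\ \Longrightarrow\ \sum_i\pm\Delta^\circ(f^i,h^i)=0
\end{equation}
whenever all the carriers lie in one pointed cone.

Finally, let $f=h$ on a line through $0$, say on $\RR e_1$. Decompose $\Delta(f,h)$ as in the proof of Proposition~\ref{prop:wedge}(1). The new carriers lie in that of $(f,h)$, so by \eqref{eq:principle} and \eqref{eq:wedges} we may assume that the carrier lies in $W$ and that $\Gamma\subseteq\overline W$. Then $\Delta^\circ(f,h)$ vanishes at $e_2$ and $e_1+e_2$, and hence on $\RR e_1$ by Proposition~\ref{prop:wedge}(2).
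\end{proof}

\begin{lemma}\label{lem:Z}
There is a map $Z:\cL_0(\RR)\to\RR$ with $Z(0)=0$ such that
\begin{enumerate}
\item for $f\in\cL_0$, the function $x\mapsto Z(f_x)$ differs from $\Psi(f)$ by a linear function;
\item for pointed pairs $(f,h)$ in $\cL_0$, we have $\Delta^\circ(f,h)[x]=Z(h_x)-Z(f_x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\in\cL_0$. A large multiple $\Lambda$ of a family from Lemma~\ref{lem:fine} makes all pairs $(\kappa_\sigma,f\vee\kappa_\sigma)$ pointed. For any family $\Lambda$ with this property, put
\[
\Psi^\circ(f)=\sum_\sigma\eps_\sigma\Delta^\circ(\kappa_\sigma,f\vee\kappa_\sigma).
\]
By Lemma~\ref{lem:cut}, $\Psi^\circ(f)-\Psi(f)$ is linear. If the functions $\kappa'_\tau$ belong to a second family, the first formula of Lemma~\ref{lem:cut}, for the pairs $(0,\kappa_\sigma)$ and $(0,f\vee\kappa_\sigma)$, gives
\[
\Delta(\kappa_\sigma,f\vee\kappa_\sigma)=\sum_\tau\eps_\tau\Delta(\kappa_\sigma\vee\kappa'_\tau,f\vee\kappa_\sigma\vee\kappa'_\tau).
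\]
By \eqref{eq:principle}, enlarging $\Lambda$ does not change $\Psi^\circ(f)$. So $\Psi^\circ(f)$ is independent of $\Lambda$, and $\Psi^\circ$ is therefore $\SL(n)$-equivariant.

If $f\le h$ in $\cL_0$ and $\Lambda$ is chosen for $h$, then \eqref{eq:principle} yields
\[
\Psi^\circ(h)-\Psi^\circ(f)=\sum_\sigma\eps_\sigma\Delta^\circ(f\vee\kappa_\sigma,h\vee\kappa_\sigma).
\]
If $(f,h)$ is pointed, the right-hand side equals $\Delta^\circ(f,h)$, again by \eqref{eq:principle}. In any case it vanishes on each line through $0$ on which $f=h$, by Lemma~\ref{lem:pointed}. Comparing two functions with their maximum, we see that $\Psi^\circ(f)[e_1]$ depends only on $f_{e_1}$. Call this value $Z(f_{e_1})$. By equivariance, $\Psi^\circ(f)[x]=Z(f_x)$ for all $x$.
\end{proof}

\begin{proposition}\label{prop:Lip}
There is a unique finite non-negative Borel measure $\mu$ on $X$ such that $\Psi(f)\equiv\Psi_\mu(f)$ for all $f\in\cL$.
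\end{proposition}
\begin{proof}
Let $g_1,g_2\in\cL_0(\RR)$, where $g_2\ne0$ vanishes on one of the two half-lines and $g_1$ coincides with an affine function $\ell$ on $\{g_2>0\}$. We claim that
\begin{equation}\label{eq:orth}
Z(g_1+g_2)=Z(g_1)+Z(g_2).
\end{equation}
Regard $g_1,g_2,\ell$ as functions of $s$ on $\RR^n$, and consider the pointed pair
\begin{equation}\label{eq:testpair}
f=|y|,\qquad h=|y|\vee g_2.
\end{equation}
We have $\ell\le g_1$, with equality on the carrier. Lemma~\ref{lem:glue} for $(f+\ell,h+\ell)$ and $w=f+g_1$ gives $\Delta(f+g_1,h+g_1)=\Delta(f+\ell,h+\ell)\equiv\Delta(f,h)$. Now \eqref{eq:principle} and Lemma~\ref{lem:Z}(2) at $x=e_1$ give \eqref{eq:orth}.

Splitting $g\in\cL_0(\RR)$ into its parts on the two half-lines, we deduce from \eqref{eq:orth} that $Z(g+M|\cdot|)=Z(g)+Z(M|\cdot|)$ for $M\ge0$. Next, let $g_1\le g_2$ be arbitrary elements of $\cL_0(\RR)$, let $M$ be a Lipschitz constant of $g_2$, and put
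\[
f(x)=\bigl(g_1(x_1)+M|x_1|\bigr)\vee\bigl(g_2(x_1)+M|x_2|\bigr).
\]
Then $f_{e_1}=g_1+M|\cdot|$ and $f_{e_1\pm e_2}=g_2+M|\cdot|$. As $x\mapsto Z(f_x)$ is convex, $Z(g_1)\le Z(g_2)$. So $Z$ is monotone.

Let $\mathcal P\subset\cL_0(\RR)$ consist of the piecewise linear functions with finitely many pieces. These are the finite sums of functions $c(\pm s-t)_+$ with $c>0$ and $t\ge0$. Adding the terms of any such sum in the order of increasing $t$ and using \eqref{eq:orth}, we see that $Z$ is additive on $\mathcal P$. Being monotone, it extends to a positive linear functional on $\mathcal P-\mathcal P$, the space of all such piecewise linear functions, convex or not, that vanish at $0$. The map $g\mapsto\hat g$ identifies this space with a vector sublattice of $C(X)$ that contains the constants and separates points. By the theorems of Stone--Weierstrass and Riesz, there is a finite measure $\mu\ge0$ with
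\begin{equation}\label{eq:riesz}
Z(g)=\int_X\hat g\,d\mu
\end{equation}
for $g\in\mathcal P$. For $g\in\cL_0(\RR)$ and $\eta>0$, round $g'$ towards zero to integer multiples of $\eta$ and integrate from $0$. This gives $\tilde g\in\mathcal P$ with $\tilde g\le g\le\tilde g+\eta|\cdot|$. By monotonicity, \eqref{eq:riesz} holds on all of $\cL_0(\RR)$. Thus $\Psi\equiv\Psi_\mu$ on $\cL_0$, and by \eqref{eq:affine} on $\cL$.

For uniqueness, let $\mu$ be any measure as in the statement and $(f,h)$ the pair \eqref{eq:testpair}. Then $\Psi_\mu(h)-\Psi_\mu(f)$ vanishes on all lines through $0$ that miss the carrier, so it equals $\Delta^\circ(f,h)$. Its value $\int\hat g_2\,d\mu$ at $e_1$ is thus determined by $\Psi$, and the functions $\hat g_2$ span a dense subspace of $C(X)$.
\end{proof}

\subsection{Finite Convex Functions}
We cannot pass from $\cL$ to $\cC$ by approximation, and have to exclude contributions from the behavior of $f$ at infinity.

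\begin{lemma}\label{lem:Theta}
We have $\pm\infty\notin\supp\mu$, and $\Theta(f):=\Psi(f)-\Psi_\mu(f)$ is convex for every $f\in\cC$.
\end{lemma}
\begin{proof}
Let $g:\RR\to\RR$ be convex, zero on $(-\infty,0]$ and not Lipschitz, and let $f(s,y)=g(s)$. For $p>0$ the function $f^{=p}$ is affine, so $\Psi(f)\equiv\Psi_\mu(f^{\le p})+\Psi(f^{\ge p})$. The last term is convex, and therefore
\[
\Psi(f)[e_1]+\Psi(f)[-e_1]\ge p\,\mu(\{\pm\infty\})+\int_{\RR^\times}\frac{g^{\le p}(|s|)}{|s|}\,d\mu(s).
\]
Letting $p\to\infty$ gives $\mu(\{\pm\infty\})=0$ and $\int_{\RR^\times}g(|s|)|s|^{-1}d\mu(s)<\infty$. If $\mu|_{\RR^\times}$ had unbounded support, this would fail for $g(s)=\sum_{j\ge1}c_j(s-j)_+$ with large $c_j$. This proves the first claim. In particular, $\Theta$ is a valuation on $\cC$ satisfying \eqref{eq:affine}, and $\Theta\equiv0$ on $\cL$.

Let $f\in\cC$. Subtracting a linear function, we may assume that $0$ lies in the relative interior of the domain of the Legendre transform $f^*$. Then $f$ factors through the orthogonal projection onto the span of $\dom f^*$, and its restriction to this span has compact sublevel sets \cite[Thm.~13.4, Cor.~14.2.2]{Rockafellar1970}. So for $\tau>f(0)$ the Lipschitz extension $\tilde f$ of $f$ from $\{f\le\tau\}$ exists. By convexity, $\tilde f\ge\tau$ outside this set. Lemma~\ref{lem:glue} for $(\tilde f,f)$ and $w=\tau$ gives $\Theta(f)\equiv\Theta(f\vee\tau)$. On any given ball, $\Psi_\mu(f\vee\tau)=0$ for large $\tau$, so $\Theta(f\vee\tau)$ is convex there. Hence $\Theta(f)$ is convex.
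\end{proof}

Put
\[
\Xi(f)[x]=\Theta(f)[x]+\Theta(f)[-x],\qquad Y(f)=\Xi(f)[e_1].
\]
Then $\Xi$ is an $\SL(n)$-equivariant, dually epi-translation-invariant valuation that vanishes on $\cL$. Its values are even, non-negative convex functions that vanish at $0$.

We call $f\in\cC$ \emph{steep in direction} $v\ne0$ if $f$ is non-decreasing in all directions of a neighborhood of $v$. For $v=e_1$ this means that, for some $c>0$,
\begin{equation}\label{eq:steep}
f(s,y)\le f(s',y')\quad\text{whenever }s'-s\ge c|y'-y|.
\end{equation}
This property passes to finite maxima and to truncations. A function satisfying \eqref{eq:steep} is Lipschitz if $p_+<\infty$. Hence Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:tail}
Y(f^{\ge p})=Y(f)\quad\text{for all $p\in\RR$, if $f$ satisfies \eqref{eq:steep} and $p_+=\infty$}.
\end{equation}

\begin{proposition}\label{prop:steep}
If $f,h\in\cC$ are steep in direction $v$ and $f(sv)=h(sv)$ for all large $s$, then $\Xi(f)[v]=\Xi(h)[v]$.
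\end{proposition}
\begin{proof}
We may assume that $v=e_1$ and that $p_+=\infty$, since otherwise both functions are Lipschitz. Replacing them by $f^{\ge p}$ and $h^{\ge p}$ with $p$ large, we may assume $f=h$ on $\RR e_1$. Comparing with $f\vee h$, we may also assume $f\le h$. If both satisfy \eqref{eq:steep}, then
\[
h(s,y)\le h(s+c|y|,0)=f(s+c|y|,0)\le f(s+2c|y|,y).
\]
Apply Lemma~\ref{lem:cut} to $Y$ with $f_\sigma(s,y)=f(s+2c\kappa_\sigma^*(y),y)$. The functions $f_\sigma$ and $h\vee f_\sigma$ are steep in direction $e_1$ with $p_+=\infty$, and differ only on $\{\kappa^*_\sigma(y)<|y|\}$. By \eqref{eq:wedges}, we may thus assume that $(f,h)$ has carrier in $W$ and satisfies \eqref{eq:steep}, with a new constant $c$. We must show that $d:=\Delta_Y(f,h)=0$.

Take $U=\RR e_2$ and identify $k=1,2,\dots$ with $ke_2$. The maps $G_kx=A_kx+cq_k(x)e_1$ lie in $\SL(n)$ and fix $e_1$. So $f_k=f\circ G_k$ and $h_k=h\circ G_k$ are steep in direction $e_1$, form a pair with carrier in $W_k$, and satisfy $\Delta_Y(f_k,h_k)=d$. By \eqref{eq:q} and \eqref{eq:steep},
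\begin{equation}\label{eq:dominate}
h_j=f_j\le f_k\quad\text{on }W_k\text{ for }j\ne k.
\end{equation}
Choose $p_1<p_2<\dots$ such that $h_k^{\ge p_k}\le0$ on $B_k$, and put $\tilde f_k=f_k^{\ge p_k}$ and $\tilde h_k=h_k^{\ge p_k}$. For every choice of $w_j\in\{\tilde f_j,\tilde h_j\}$, $j\ge1$, the function $\sup_jw_j$ is finite. We claim that switching a single $w_k$ from $\tilde f_k$ to $\tilde h_k$ increases $Y(\sup_jw_j)$ by $d$. As $Y\ge0$ and any finite number of switches can be made in either direction, this implies $d=0$.

To prove the claim, put
\[
F=\tilde f_k\vee\max_{j<k}w_j,\qquad H=\tilde h_k\vee\max_{j<k}w_j,\qquad w=\sup_{j>k}w_j.
\]
The set $W_k$ is a union of lines parallel to $e_1$, so Lemma~\ref{lem:trunc}(2) can be applied on $W_k$ and on its complement. The carrier of $(F,H)$ lies in $W_k$. There, \eqref{eq:dominate} gives $w_j\le f_k^{\ge p_j}\le\tilde f_k\le F$ for $j>k$. By Lemma~\ref{lem:glue} and \eqref{eq:tail},
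\[
\Delta_Y(F\vee w,H\vee w)=\Delta_Y(F,H)=\Delta_Y(F^{\ge p_k},H^{\ge p_k}).
\]
On $W_k$ we have $\tilde f_k\le F\le f_k$ and $\tilde h_k\le H\le h_k$, so $F^{\ge p_k}=\tilde f_k$ and $H^{\ge p_k}=\tilde h_k$ there. Outside $W_k$ we have $H^{\ge p_k}=F^{\ge p_k}\ge\tilde f_k=\tilde h_k$. Lemma~\ref{lem:glue}, for the pair $(\tilde f_k,\tilde h_k)$ and the function $F^{\ge p_k}$, and \eqref{eq:tail} now give
\[
\Delta_Y(F^{\ge p_k},H^{\ge p_k})=\Delta_Y(\tilde f_k,\tilde h_k)=d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:valuation}]
We first show that $\Xi(f)[v]=0$ if $f$ is steep in direction $v$. Let $v=e_1$ and $g=(f_{e_1}-f(0))_+$, a non-decreasing convex function that vanishes on $(-\infty,0]$. By Proposition~\ref{prop:steep}, we may assume $f(x)=g(x_1)$. Put
\[
w_\pm(x)=g\bigl((\pm x_2)_+^2\bigr),\qquad f_\pm=f\vee w_\pm.
\]
Then $f_+\wedge f_-=f$, so $0\le Y(f)\le Y(f_+)+Y(f_-)$. For $t>0$, the functions $f_\pm$ and $w_\pm$ are steep in direction $e_1\pm te_2$ and agree at $s(e_1\pm te_2)$ for $s\ge t^{-2}$. By Proposition~\ref{prop:steep} and the invariance of $w_\pm$ under the shears $x\mapsto x+rx_2e_1$,
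\[
\Xi(f_\pm)[e_1\pm te_2]=\Xi(w_\pm)[e_1\pm te_2]=\Xi(w_\pm)[\pm te_2].
\]
Letting $t\to0$ gives $Y(f_\pm)=0$, and hence $Y(f)=0$.

If $f$ is monotone in each coordinate, it is steep in all directions of an open orthant. So $\Xi(f)$ vanishes on this orthant and, being even, convex and non-negative, on $\RR^n$. Now let $f\in\cC$ be arbitrary. By Lemma~\ref{lem:trunc}(1), $\Xi(f)$ is a signed sum of values of $\Xi$ at functions that are monotone in $x_1$ after subtracting a multiple of $x_1$. Repeat this for $x_2,\dots,x_n$; by Lemma~\ref{lem:trunc}(3), the monotonicity already achieved is preserved. We obtain $\Xi(f)=0$. Thus $\Theta(f)$ is odd and convex, hence linear. This proves the representation, and uniqueness is part of Proposition~\ref{prop:Lip}.

Finally, let $\Psi$ be dually epi-translation-invariant. Put $\gamma=\alpha-\beta+\int s^{-1}d\nu(s)$, so that $\Psi_\mu(\ell)=\gamma\ell$ for linear $\ell$. The gradient $z(K)$ of $\Theta(h_K)$ is a valuation on $\Kn$ with $z(AK)=Az(K)$ for $A\in\SL(n)$ and $z(K+x)=z(K)-\gamma x$. The stabilizer in $\SL(n)$ of a segment or triangle with centroid $0$ fixes no non-zero vector. Hence, for every segment or triangle, $z$ is $-\gamma$ times the centroid. Cutting the triangle with vertices $0,e_1\pm e_2$ along $[0,e_1]$ gives $\frac43\gamma=(\frac23+\frac12)\gamma$, so $\gamma=0$.
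\end{proof}

\section{Proof of Theorem~\ref{mthm:additive} and Corollary~\ref{mcor:bodies}}\label{sec:additive}

We begin by checking that the maps in Theorem~\ref{mthm:additive} have the required properties.

\begin{proposition}\label{prop:if}
Formula \eqref{eq:main} defines an additive, $\GL(n)$-equivariant endomorphism of $\ConvO$ that maps $\cC$ to $\cC$.
\end{proposition}
\begin{proof}
Let $f\in\ConvO$ and $\xi\in\partial f(0)$. The integrand in $\Psi_{\alpha,\beta,\nu}(f)[x]$ is convex and lower semi-continuous in $x$, and at least $-|\xi||x|/|s|$. So the integral is well defined in $(-\infty,\infty]$, additive in $f$, convex in $x$, and lower semi-continuous by Fatou's lemma. By local Lipschitz continuity, it is finite if $Jx\subset\interior\dom f$. The functions $f'(0;\pm x)$ are finite, convex in $x$ and additive in $f$. The set $(\overline{\dom f})_J$ is a closed convex neighborhood of $0$. The last term is additive because $\overline{\dom(f+h)}=\overline{\dom f}\cap\overline{\dom h}$ when the interiors of the domains meet. Equivariance is clear.
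\end{proof}

For the converse we have to determine the affine term in Theorem~\ref{mthm:valuation}.

\begin{proposition}\label{prop:affine}
Let $\lambda$ be an additive, $\SL(n)$-equivariant map from $\cC$ to the affine functions. Then $\lambda(f)=\zeta(f(0))$ for an additive function $\zeta:\RR\to\RR$.
\end{proposition}
\begin{proof}
By equivariance, $\lambda$ maps each constant $t$ to a constant $\zeta(t)$. Subtracting $\zeta(f(0))$, we assume that $\lambda$ vanishes on constants, and show that $\lambda=0$. We extend $\lambda$ to a $\mathbb Q$-linear, equivariant map on $\cC-\cC$.

\emph{Lipschitz functions.} Take $U=E$ and write $x=(x',x_n)$, so that $W_0=\{|x'|<x_n\}$. Let $\mathcal B$ be the set of functions $b=h-f$, where $(f,h)$ is a pair in $\cL$ with carrier in $W_0$. Let $\|b\|$ be the infimum of the common Lipschitz constants $L$ of $f$ and $h$ over all such representations. We may always take $f(0)=h(0)=0$, so a series of functions $b_j\in\mathcal B$ with $\sum_j\|b_j\|<\infty$ converges pointwise to an element of $\mathcal B$.

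Let $I=\{-N,\dots,N\}^{n-1}$, let $\rho$ be the least positive integer with $\rho^n\ge4nN+1$, and put
\[
Q(x',x_n)=(\rho x',\rho^{1-n}x_n),\qquad Tb=\frac1{|I|}\sum_{k\in I}b\circ A_k\circ Q.
\]
Then $Q\in\SL(n)$ and $Q^{-1}W_k\subseteq W_0$ for $k\in I$. By Lemma~\ref{lem:copy}, $Tb=|I|^{-1}(H-F)\circ Q$. Here $F$ and $H$ are $O(NL)$-Lipschitz in $x'$ and $O(N^2L)$-Lipschitz in $x_n$, with constants depending only on $n$. Since $N\le\rho^n$, the functions $F\circ Q$ and $H\circ Q$ are $O(N\rho L)$-Lipschitz. Thus $Tb\in\mathcal B$ and
\[
\|Tb\|=O(N^{2-n+1/n})\,\|b\|.
\]
As $n\ge3$, we can fix $N$ such that $\|Tb\|\le\|b\|/2$ for all $b\in\mathcal B$. For $r\in\{1,1/\rho\}$, the series $b_r=\sum_{j\ge0}r^jT^jb$ then lies in $\mathcal B$, and $b=b_r-rTb_r$. Since $A_kQx=\rho x$ on $E$,
\[
\lambda(b)[x]=\lambda(b_r)[x]-r\lambda(b_r)[\rho x],\qquad x\in E.
\]
The choice $r=1$ shows that $\lambda(b)[0]=0$, and $r=1/\rho$ shows that $\lambda(b)$ is constant on $E$. So $\lambda(b)=0$ on $E$.

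Let $(f,h)$ be a pair in $\cL$ with carrier in a pointed cone $\Gamma$. For each linear $\ell\neq0$ that is positive on $\Gamma\setminus\{0\}$, some element of $\SL(n)$ maps $\ker\ell$ to $E$ and $\Gamma\setminus\{0\}$ into $W_0$. So the affine function $\lambda(h-f)$ vanishes on all these hyperplanes, and hence everywhere. By Lemmas~\ref{lem:cut} and~\ref{lem:fine}, $\lambda=0$ on $\cL_0$. Since $\ell=\ell^+-\ell^-$ for linear $\ell$, it follows that $\lambda=0$ on $\cL$.

\emph{General functions.} Let $f\in\cC$ and let $\tilde f$ be its Lipschitz extension from $[-2,2]^n$. Take a smooth partition of unity subordinate to $(-2,2)^n$ and the half-spaces $\{\pm x_i>1\}$. By Theorem~\ref{thm:hartman}, $f-\tilde f$ is a finite sum of functions $b\in\cC-\cC$, each vanishing outside one of these half-spaces. For such $b$ and $i$, let $A\in\SL(n)$ be diagonal with rational entries $a_1,\dots,a_n$ and $a_i=1/2$. For rational $r$, the sum $b_r=\sum_{j\ge0}r^jb\circ A^j$ is locally finite, so $b_r\in\cC-\cC$ by Theorem~\ref{thm:hartman}, and
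\[
\lambda(b)=\lambda(b_r)-r\lambda(b_r)\circ A.
\]
The choice $r=1$ shows that the constant term of $\lambda(b)$ vanishes, and $r=1/a_k$ shows the same for the coefficient of $x_k$. Hence $\lambda(f)=\lambda(\tilde f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:additive}]
The ``if''-part is Proposition~\ref{prop:if}. The statement for $\ConvF$ follows from Theorem~\ref{mthm:valuation} and Proposition~\ref{prop:affine}. Now let $\Psi:\ConvO\to\ConvO$ be additive and $\SL(n)$-equivariant.

We first show that $\Psi(\cC)\subseteq\cC$. Let $f\in\cC$ and $x\in\RR^n$. Choose $G_j\in\SL(n)$ with $G_j^{-1}x\to0$, and positive integers $m_j$ so large that $h=\sum_jm_j^{-1}f\circ G_j$ converges locally uniformly. By additivity, $\Psi(h)$ is the sum of $m_j^{-1}\Psi(f)\circ G_j$ and an element of $\ConvO$. For large $j$ it is finite at $G_j^{-1}x$, so $\Psi(f)[x]<\infty$. Consequently, \eqref{eq:main} holds on $\cC$ with unique $\zeta,\alpha,\beta,\nu$.

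Let $K=\{x_1\le1\}$. Since $\Psi(\ind K)=2\Psi(\ind K)$, this function is the indicator of a closed convex neighborhood of $0$. That set is invariant under the shears $x\mapsto x+x_1v$ with $v\perp e_1$. So it has the form $\{-t_-\le x_1\le t_+\}$ with $t_\pm\in(0,\infty]$, which is $K_J$ for the unique interval $J=[-1/t_-,1/t_+]$. By equivariance and additivity,
\begin{equation}\label{eq:indicator}
\Psi(\ind P)=\ind{P_J}
\end{equation}
for every finite intersection $P$ of closed half-spaces with $0\in\interior P$. The function $w(x)=(x_1-1)_+$ satisfies $w+\ind K=\ind K$, so
\[
\Psi(w)[x]=\int_{\RR^\times}\frac{(sx_1-1)_+}{|s|^2}\,d\nu(s)
\]
vanishes on $K_J$. The zero set of this function is $K_{J_0}$, where $J_0=\conv(\{0\}\cup\supp\nu)$. Hence $J\supseteq J_0$.

Let $f\in\ConvO$ and $x\in\RR^n$. If $Jx\not\subseteq\overline{\dom f}$, choose a closed half-space $P\supseteq\dom f$ with $Jx\not\subseteq P$. Then $f=f+\ind P$, and \eqref{eq:indicator} gives $\Psi(f)[x]=\infty$, in agreement with \eqref{eq:main}. If $Jx\subset\interior\dom f$, choose a polytope $P\subset\interior\dom f$ with $Jx\subset\interior P$, and let $\tilde f$ be the Lipschitz extension of $f$ from $P$. Then $f+\ind P=\tilde f+\ind P$, so $\Psi(f)[x]=\Psi(\tilde f)[x]$ by \eqref{eq:indicator}, and \eqref{eq:main} holds at $x$. In the remaining case, the points $tx$ with $0\le t<1$ are of the second kind. Both sides of \eqref{eq:main} are lower semi-continuous, convex and finite at $0$, so their values at $x$ are their limits as $t\uparrow1$. This proves \eqref{eq:main}.

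Suppose that $\Psi$ is continuous. Then $\zeta$ is continuous, hence linear. Recall that increasing sequences epi-converge to their pointwise limits, and that epi-convergence in $\cC$ is pointwise convergence \cite[Prop.~7.4, Thm.~7.17]{RW1998}. Along the sequence $(x_1-1/j)_+\uparrow(x_1)_+$ the integrals converge, while the directional derivatives at $0$ vanish. This forces $\alpha=\beta=0$. Moreover, $jw\uparrow\ind K$ and $\Psi(jw)\uparrow\ind{K_{J_0}}$, so $J=J_0$. Conversely, given $c$ and $\nu$, the map in Theorem~\ref{thm:HK1} is continuous. By what we have just shown, it is the map \eqref{eq:main} with $\zeta(t)=ct$, $\alpha=\beta=0$ and $J=J_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor:bodies}]
Consider the map $\Psi^\Phi$ from \eqref{eq:lift} and evaluate it at $h_K$. If $\Phi$ is additive, then Theorem~\ref{mthm:additive} and \eqref{eq:support} give (1). If $\Phi$ is a translation-invariant Minkowski valuation, then Theorem~\ref{mthm:valuation} shows that $h_{\Phi K}$ differs from the right-hand side of \eqref{eq:support} by a linear function, and that the two coefficients there are equal. This gives (2).
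\end{proof}

\end{document}
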